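\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{{\mathbf R}}
\def\E{{\mathbf E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\e{\varepsilon}
\def\1{{\mathbf 1}}
\def\bb{{\mathfrak b}}
\def\Ric{{\rm Ric}}
\def\paral{/\kern-0.3em/}

\begin{document}

\title[Sharp approximation and strong linearization]{Reflected Brownian Motion: sharp rates of approximation and strong linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact Riemannian manifold with boundary, Arnaudon and Li approximated reflected Brownian motion and its damped parallel translation by means of the drift $\nabla\ln\tanh(R/a)$, where $R$ is the distance to the boundary. We find the rate of convergence in their theorem. The $p$-th moment of the error in the damped parallel translation is $O(a)$ for $p>1$, $O(a\log^2(1/a))$ for $p=1$, and $O(a^p\log^p(1/a))$ for $p<1$. These bounds come from one tail estimate, which is attained on a hyperbolic cylinder. For paths that meet the boundary, the uniform error in the position is asymptotic to $\frac a2\log\log(1/a)$.

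We also prove their conjecture that the damped parallel translation is a derivative in the strong sense. Their parallel coupled flows converge, without passing to a subsequence, to the unique solution of a reflected equation, and this solution is pathwise differentiable in the starting point.
\end{abstract}

\maketitle

\section{Introduction}

{\bf A. }
Let $M$ be a smooth compact connected Riemannian manifold with interior $M^o$, non-empty boundary $\partial M$, inward unit normal $\nu$ and distance $\rho$. Let $R$ be a smooth $1$-Lipschitz function, positive on $M^o$ and equal to $\rho(\cdot,\partial M)$ near $\partial M$. Let $B$ be an $\R^m$-valued Brownian motion on a filtered probability space with the usual conditions. Take any smooth Brownian system $(\sigma,\sigma_0)$, that is, any Stratonovich equation with generator $\frac12\Delta$. The solution of
\begin{equation}\label{Y}
dY_t=\sigma(Y_t)\circ dB_t+\sigma_0(Y_t)\,dt+\nu(Y_t)\,dL_t,\qquad Y_0\in M^o,
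\end{equation}
is a reflected Brownian motion (RBM) with boundary local time $L$.

The damped parallel translation $W$ along $Y$ represents the heat semigroup on $1$-forms with absolute boundary conditions. To define it, let $W^{[\eta]}$ solve the covariant equation
\begin{equation}\label{W}
DW_t=-\tfrac12\Ric^\sharp(W_t)\,dt+\nabla_{W_t}\nabla R\;dL_t,
\end{equation}
with its normal part set to zero at the end of each excursion of $Y$ from $\partial M$ of duration at least $\eta$. The interval before the first visit to $\partial M$ counts as an excursion. As $\eta\to0$, $W^{[\eta]}$ converges uniformly in probability on bounded time intervals (UCP) to a c\`adl\`ag process $W$, see \cite[Theorem C.3]{AL}.

M. Arnaudon and X.-M. Li \cite{AL} replaced the reflection by the drift $A^a=\nabla\ln\tanh(R/a)$:
\begin{align}
dY^a_t&=\sigma(Y^a_t)\circ dB_t+\sigma_0(Y^a_t)\,dt+A^a(Y^a_t)\,dt,\label{Ya}\\
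DW^a_t&=-\tfrac12\Ric^\sharp(W^a_t)\,dt+\nabla_{W^a_t}A^a\,dt.\label{Wa}
\end{align}
The process $Y^a$ never meets $\partial M$, and $W^a$ is continuous. For Brownian systems with $\sigma_1=\nabla R$ near the boundary, which they construct, they prove that $Y^a\to Y$ as $a\to0$. Their main theorem \cite[\S2, Theorem 5.6]{AL} has three parts:
\begin{enumerate}
\item the tangential part of $W^a$ converges to that of $W$ in UCP;
\item the normal part converges in $L^p([0,T]\times\Omega)$;
\item $\sup_{t\le T}\E|\phi(W^a_t)-\phi(W_t)|^p\to0$ for $C^2$ forms $\phi$ with $\phi(\nu)=0$ on $\partial M$.
\end{enumerate}
No rate is given. They also show that $W$ is, after taking expectations, the derivative of a family of RBMs obtained as a subsequential limit in law. They conjecture that it is a derivative in the strong sense \cite[\S2, \S6]{AL}.

\medskip
{\bf B. }
We obtain the optimal rate in each of (1)--(3), for every $p$ and every Brownian system, and we prove the conjecture.

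The following heuristic explains the rates. The two translations disagree on how much of the normal part to erase when two excursions of $Y$ are separated by a local time of order $a$. If their heights are $x$ and $h$, a normal error of size $x$ lasts for a time $h^2$ and produces a tangential error of size $xh$. Such pairs have intensity $a\,x^{-2}h^{-2}dx\,dh$. An error larger than $z$ should therefore have probability $a\log(1/z)/z$. This is the estimate we prove.

The proof has two ingredients. The first is an embedding of $M$ which removes the local time from the equations for $W$ and $W^a$. The second is a semimartingale inequality for the normal error, weighted by the smaller of the distances of $Y$ and $Y^a$ to the boundary. The weight cancels the jumps of $W$.

\medskip
{\bf C. Historical Remarks. }
The process $W$ goes back to H. Airault \cite{Ai} and to N. Ikeda and S. Watanabe \cite{IW}. E. Hsu \cite{Hsu} constructed it by penalising the normal part along a fixed RBM. Rates for penalised \emph{paths} have been studied for the exterior penalty of strength $n$ in convex Euclidean domains. L. S\l omi\'nski \cite{Sl} obtained $(\log n/n)^{1/2}$ in polyhedra and $(\log n/n)^{1/4}$ in general. Like him, we compare the penalised path with the solution of an auxiliary Skorohod problem. We know of no earlier rate for $W^a$.

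For synchronously coupled reflected diffusions in Euclidean domains, pathwise differentiability was proved by J.-D. Deuschel and L. Zambotti \cite{DZ}, K. Burdzy \cite{Bu}, S. Andres \cite{An}, and D. Lipshutz and K. Ramanan \cite{LR}; see also A. Pilipenko \cite{Pi}. On a curved manifold the derivative of a synchronous flow is in general not $W$, and the noise must be transported along the moving curve. Without boundary this was done by M. Arnaudon, K. A. Coulibaly and A. Thalmaier \cite{ACT}.

Several of our tools are borrowed. The reduction to the one-dimensional Skorohod map is due, in local charts, to R. Anderson and S. Orey \cite{AO}. The operator $K$ of \S\ref{s3} and its Lipschitz property are used for the half space in \cite{Pi}; see also \cite{IW,An} and \cite[Proposition 5.1]{AL}. The directional derivative of the Skorohod map, used in \S\ref{s6}, is due to A. Mandelbaum and W. Massey \cite{MM}. Our weight is related to the use of the distance to the boundary in the exit time estimates of B. Bouchard, S. Geiss and E. Gobet \cite{BGG}.

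\section{Outline and Main Theorems}

Fix $T>0$. Tangent vectors at different points are subtracted in the embedding of \S\ref{s3}. The normal parts are $f_t=dR(W_t)$ and $f^a_t=dR(W^a_t)$. Put
\[
\ell(z)=\log\Big(2+\frac1z\Big),\qquad \omega_k(z)=\frac{\ell(z)}{z(1+z)^k},\qquad
\theta_p(a)=\begin{cases}a,&p>1,\\ a\,\ell(a)^2,&p=1,\\ (a\,\ell(a))^p,&0<p<1.\end{cases}
\]
The parameter $a$ is always taken sufficiently small. Positive constants $c,C$ may depend on $M,R,\sigma,T$, on the form $\phi$ and the curve $\gamma$ below, and on the exponents $k,p,q$. They do not depend on $a$. In the first three theorems $Y^a_0=Y_0$ is a point of $M^o$ and $W^a_0=W_0$ is a unit vector.

Our main theorem is proved in \S\ref{s5}, after the preparations of \S\ref{s3}.

\begin{theorem}\label{main}
Let $\phi$ be a Lipschitz $1$-form with $\phi(\nu)=0$ on $\partial M$, and let
\[
\mathcal E_a=\sup_{t\le T}|\phi(W^a_t)-\phi(W_t)|+\Big(\int_0^T|W^a_t-W_t|^2dt\Big)^{1/2}.
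\]
For every $k\ge1$ and $p>0$, uniformly in the initial data,
\begin{gather}
\P(\mathcal E_a>z)\le C\,a\,\omega_k(z)\qquad\text{for all }z>0,\label{tail}\\
\E\,\mathcal E_a^p+\E\int_0^T|W^a_t-W_t|^p\,dt\le C\,\theta_p(a).\label{mom}
\end{gather}
\end{theorem}

This quantifies all of (1)--(3). Indeed, each coordinate of the tangential part $w-dR(w)\nabla R$ is a form $\phi(w)$ as above, and $f^a-f$ is the first coordinate of $W^a-W$. In (3), the supremum over time is now inside the expectation.

The bounds cannot be improved in the class of compact manifolds. The following example is treated in Appendix \ref{sA}.

\begin{theorem}\label{sharp}
There are a compact surface, a Brownian system, initial data and a smooth form $\phi$ with $\phi(\nu)=0$ with the following property. For $t\in[7T/8,T]$, each of the variables $U=|\phi(W^a_t)-\phi(W_t)|$ and $U=|f^a_t-f_t|$ satisfies
\[
\P(U>z)\ge c\min\{1,a\,\ell(z)/z\}\quad(0<z\le c),\qquad \E\,U^p\ge c\,\theta_p(a)\quad(p>0).
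\]
\end{theorem}

The paths converge faster than their linearizations, as we show in \S\ref{s4}. Write $A^a=b_a(R)\nabla R$ and $L^a_t=\int_0^tb_a(R(Y^a_s))\,ds$.

\begin{theorem}\label{paths}
In $L^p$, for every $p<\infty$,
\[
\lim_{a\to0}\frac{\sup_{t\le T}\rho(Y^a_t,Y_t)}{a\log\log(1/a)}
=\lim_{a\to0}\frac{\sup_{t\le T}|L^a_t-L_t|}{a\log\log(1/a)}=\frac12\,\1_{\{L_T>0\}}.
\]
\end{theorem}

In \S\ref{s6} we vary the starting point along a $C^1$ curve $\gamma:[0,1]\to M^o$. For a Lipschitz curve $y:[0,1]\to M$ put $\Sigma[y](u)=\paral^{\,y}_{0,u}\,\sigma(y(0))$, where $\paral^{\,y}$ is parallel translation along $y$. The flows of \cite[\S6]{AL} solve the It\^o equation
\begin{equation}\label{flowa}
dY^a_t(u)=\Sigma[Y^a_t](u)\,dB_t+A^a(Y^a_t(u))\,dt,\qquad Y^a_0=\gamma.
\end{equation}
Its reflected counterpart is
\begin{equation}\label{flow}
dY_t(u)=\Sigma[Y_t](u)\,dB_t+\nu(Y_t(u))\,dL_t(u),\qquad Y_0=\gamma.
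\end{equation}
A solution of \eqref{flow} is required to be adapted and continuous in $(t,u)$, with $\sup_{t\le T}{\rm Lip}(Y_t)<\infty$ a.s. Each $Y(u)$ is then an RBM. We write $W(u)$ for its damped parallel translation, viewed as a linear map.

\begin{theorem}\label{strong}
Equation \eqref{flow} has a unique solution, and the following hold.
\begin{enumerate}
\item $\E\sup_{t\le T,\,u\in[0,1]}\rho(Y^a_t(u),Y_t(u))^p\to0$ as $a\to0$, for all $p>0$.
\item Fix $u\in(0,1)$. Almost surely, for every $t\le T$ which is not the right end of an excursion of $Y(u)$, the curve $Y_t$ is differentiable at $u$ and
\[
\partial_uY_t(u)=W_t(u)\dot\gamma(u).
\]
At a right end $t$, both one-sided derivatives exist. They are $W_t(u)\dot\gamma(u)$ and $W_{t-}(u)\dot\gamma(u)$, in some order.
\item For a jointly measurable version of $W$, almost surely, for all $t\le T$, all $u_1,u_2$ and all $h\in C^1(M)$,
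\[
h(Y_t(u_2))-h(Y_t(u_1))=\int_{u_1}^{u_2}dh\big(W_t(u)\dot\gamma(u)\big)\,du.
\]
\end{enumerate}
\end{theorem}

In \cite[Theorem 6.3]{AL} the last identity is obtained in expectation, for $h$ satisfying the Neumann condition.

\section{Straightening the boundary}\label{s3}

\subsection{The paths}
We have $b_a(r)=2/(a\sinh(2r/a))$. Put $c_a=-b_a'=\frac2a\coth(2r/a)\,b_a$. By inspection, for $r>0$ and $q\ge1$,
\begin{equation}\label{elem}
b_a\le(r\wedge a)\,c_a,\qquad rc_a\le C(a^{-1}+b_a)e^{-r/a},\qquad r^2c_a+a(r/a)^qb_a\le Ce^{-r/a}.
\end{equation}

Choose $\delta\in(0,1]$ such that $\{R\le3\delta\}$ is a collar on which $R=\rho(\cdot,\partial M)$, with nearest point projection $\pi$ to $\partial M$. Let $\iota$ be a smooth Euclidean embedding of $M$. Take smooth functions $\chi_1,\chi_2$ with $\chi_1=1$ on $[0,2\delta]$, $\chi_1=0$ near $[3\delta,\infty)$, $\chi_2=0$ on $[0,\delta]$ and $\chi_2=1$ on $[3\delta/2,\infty)$. Set
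\[
G=\big(\chi_1(R)\,\iota\circ\pi,\ \chi_2(R)\,\iota\big),\qquad H=(R,G):M\to\R\times\R^n .
\]
Then $H$ is an embedding and $dH(\nabla R)=e_0:=(1,0)$ on $\{R\le\delta\}$. If $|R(x)-R(y)|\le\delta/2$, then $x,y$ both lie in $\{R\le2\delta\}$ or both lie in $\{R\ge3\delta/2\}$, so
\begin{equation}\label{dist}
\rho(x,y)\le|R(x)-R(y)|+C|G(x)-G(y)|.
\end{equation}
We identify $M$ with $H(M)$. Let $\Pi_y$ be the Euclidean orthogonal projection on $T_yM$. Tensors act on arbitrary vectors of $\R^{1+n}$ through $\Pi_y$. Put
\[
\Theta=\nabla dH,\qquad \bb=\tfrac12\Delta H,\qquad \bb^a=\bb+b_a(R)\big(dH(\nabla R)-e_0\big).
\]
The last term vanishes on $\{R\le\delta\}$, so $\|\bb^a-\bb\|_{C^1}\le Ca$.

By It\^o's formula, all our equations take the form
\begin{equation}\label{Z}
\begin{aligned}
Y&=Z+Le_0,& dZ&=\Sigma\,dB+\bb(Y)\,dt,\\
Y^a&=Z^a+L^ae_0,\qquad& dZ^a&=\Sigma^a\,dB+\bb^a(Y^a)\,dt .
\end{aligned}
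\end{equation}
Here $\Sigma_t:\R^m\to T_{Y_t}M$ is predictable, $\Sigma\Sigma^*={\rm Id}$ for the Riemannian metric, and likewise for $\Sigma^a$. In \eqref{Y} and \eqref{Ya} we have $\Sigma=\sigma(Y)$ and $\Sigma^a=\sigma(Y^a)$. In this section and in Proposition \ref{stab} we allow any solutions of \eqref{Z} with deterministic initial values in $M^o$ and with $Y^a$ staying in $M^o$.

Write $R_t=R(Y_t)$, $R^a_t=R(Y^a_t)$ and $c^a_t=c_a(R^a_t)$. The first coordinates $X,X^a$ of $Z,Z^a$ satisfy
\[
dX=\alpha\,dB+\beta\,dt,\qquad dX^a=\alpha^a\,dB+\beta^a\,dt,
\]
with $|\alpha|,|\alpha^a|\le1$ and $|\beta|,|\beta^a|\le\bar\beta$ for a constant $\bar\beta\ge1$. Moreover $|\alpha|=1$ when $R\le\delta$, and $|\alpha^a|=1$ when $R^a\le\delta$. Near $0$, the process $R$ is thus a one-dimensional RBM with bounded drift. In particular its zero set is Lebesgue null, and $L$ increases immediately after the end of every excursion.

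By Skorohod's lemma, $L_t=\sup_{s\le t}(-X_s)_+$. Define
\[
\hat L_t=\sup_{s\le t}(-X^a_s)_+,\qquad \hat R=X^a+\hat L,\qquad D=L^a-\hat L=R^a-\hat R .
\]
Since $X^a+L^a\ge0$ and $L^a$ is nondecreasing, $D\ge0$. With $\xi_t=\sup_{s\le t}|Z^a_s-Z_s|$ and $\xi=\xi_T$,
\begin{equation}\label{xi}
|\hat L_t-L_t|\le\xi_t,\qquad |\hat R_t-R_t|\le|Y^a_t-Y_t-D_te_0|\le2\xi_t .
\end{equation}

\subsection{The linear equations}
Let $\lambda_t$ be the last zero of $R$ in $[0,t]$, and let $\lambda_t=*$ if there is none. For a continuous real function $r$, with the convention $r_*=0$, put
\[
(Kr)_t=r_t-r_{\lambda_t},\qquad (K^ar)_t=r_t-\int_0^tc^a_s\,e^{-\int_s^tc^a_v\,dv}\,r_s\,ds .
\]
Both operators are linear, and both expressions are bounded by $2\sup_{s\le t}|r_s|$ in absolute value. The function $\tilde f=K^ar$ is the solution of $d\tilde f=dr-c^a\tilde f\,dt$ with $\tilde f_0=r_0$.

Define $K_\eta$ like $K$, using the last end of an excursion of duration at least $\eta$ in place of $\lambda_t$. For small $\eta$ these two times differ by at most the total duration of the excursions in $[0,T]$ shorter than $\eta$. Hence
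\begin{equation}\label{Keta}
K_\eta r\to Kr\quad\text{uniformly on }[0,T]\text{ as }\eta\to0 .
\end{equation}

\begin{lemma}\label{linear}
Define continuous processes $\zeta=(r,g)$ and $\zeta^a=(r^a,g^a)$ by $\zeta_0=W_0$, $\zeta^a_0=W^a_0$ and
\begin{equation}\label{zeta}
d\zeta=\Theta(\Sigma\,dB,W)+d\bb(W)\,dt,\qquad d\zeta^a=\Theta(\Sigma^a\,dB,W^a)+d\bb^a(W^a)\,dt .
\end{equation}
Then $W=(Kr,g)$ and $W^a=(K^ar^a,g^a)$. For bounded initial values, $\sup_{t\le T}(|\zeta_t|+|\zeta^a_t|)$ is bounded in every $L^q$, uniformly in $a$.
\end{lemma}

\begin{proof}
For smooth $h$, It\^o's formula, \eqref{Wa} and the Weitzenb\"ock formula give
\[
d\big(dh(W^a)\big)=\nabla dh(\Sigma^a\,dB,W^a)+d\big(\tfrac12\Delta h+A^ah\big)(W^a)\,dt .
\]
Since $\frac12\Delta H+A^aH=\bb^a+b_a(R)e_0$, we get $dW^a=d\zeta^a-c^af^ae_0\,dt$. This is the claim for $W^a$.

For $W^{[\eta]}$ the same computation gives the local time term $d\big(dH(\nabla R)\big)(W^{[\eta]})\,dL$. It vanishes, because $dH(\nabla R)$ is constant near $\partial M$. Erasing the normal part sets the first coordinate to zero and leaves the others unchanged. Thus the claim holds for $W^{[\eta]}$ with $K_\eta$ in place of $K$, and it passes to the limit by \eqref{Keta}. The moment bounds follow from the Burkholder--Davis--Gundy (BDG) inequality and Gronwall's lemma.
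\end{proof}

\subsection{Occupation estimates}
Let $y_0=\min\{\delta/2,1/(4\bar\beta)\}$ and $\kappa_y(r)=\int_0^r(1-s/y)_+\,ds$. The function $\kappa_y$ is concave, $C^1$ and piecewise $C^2$, and
\begin{equation}\label{kappa}
\tfrac12\kappa_y''+\bar\beta\kappa_y'\le-\frac1{4y}\1_{[0,y)}\qquad(0<y\le y_0).
\end{equation}

\begin{lemma}\label{occ}
On $[0,T]$ we have $0\le D\le Ca\ell(a)$. For all $q\ge1$ and $x>0$,
\begin{gather}
\E\int_0^TD^q\,(dt+d\hat L)\le Ca^q,\label{Dq}\\
\Big\|\int_0^Te^{-\hat R/a}dt\Big\|_q\le Ca,\qquad
\Big\|\int_0^T\Big(1+\frac Da\Big)\Big(1+\frac1{\hat R+x}\Big)dt\Big\|_q\le C\ell(x).\label{occ2}
\end{gather}
\end{lemma}

\begin{proof}
We have $dD=b_a(\hat R+D)\,dt-d\hat L$, and $\sinh(s+s')\ge e^s\sinh s'$ for $s,s'\ge0$. Therefore
\begin{equation}\label{cosh}
d\cosh(2D/a)\le4a^{-2}e^{-2\hat R/a}\,dt-2a^{-1}\sinh(2D/a)\,d\hat L .
\end{equation}
So $\cosh(2D/a)\le1+4T/a^2$, which is the first claim. From now on $a$ is so small that $D\le\delta/4$. Then $|\alpha^a|=1$ when $\hat R\le y_0$.

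Let $O_y=\int_0^T\1_{\{\hat R<y\}}dt$. For $y\le y_0$, It\^o's formula and \eqref{kappa} give
\[
\frac{O_y}{4y}\le\kappa_y(\hat R_0)+\hat L_T+\int_0^T\kappa_y'(\hat R)\alpha^a\,dB .
\]
Hence $\|O_y\|_q\le C(y\wedge1)$ for all $y>0$. Integrating against $a^{-1}e^{-y/a}dy$ gives the first bound in \eqref{occ2}.

Let $P=(D/a)^q$. Since $\int_0^TP\,dD\ge0$, we have $\int_0^TP\,d\hat L\le\int_0^TP\,dL^a$. As $D,\hat R\le R^a$, \eqref{elem} yields
\[
\E\int_0^TP\,d\hat L+\E\int_0^T\frac{\hat R}a\Big(\frac Da\Big)^{q-1}dL^a\le2\,\E\int_0^T\Big(\frac{R^a}a\Big)^qdL^a\le\frac Ca\,\E\int_0^Te^{-\hat R/a}dt\le C.
\]
It\^o's formula for $P\kappa_y(\hat R)$ now gives, for $y\le y_0$ and $t\le T$,
\[
\E\big[P_t\kappa_y(\hat R_t)\big]+\frac1{4y}\,\E\int_0^tP\,\1_{\{\hat R<y\}}\,ds\le C .
\]
Taking $y=y_0$ shows that $\E\int_0^TP\,dt\le C$, which completes \eqref{Dq}. It also follows that $\E\int_0^TP\1_{\{\hat R<y\}}dt\le C(y\wedge1)$ for all $y>0$. By H\"older's inequality,
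\[
\E\Big(\int_0^T\frac Da\1_{\{\hat R<y\}}dt\Big)^q\le\Big(\E\int_0^T\Big(\frac Da\Big)^{2q}\1_{\{\hat R<y\}}dt\Big)^{1/2}\big(\E\,O_y^{2q-1}\big)^{1/2}\le C(y\wedge1)^q .
\]
The last bound in \eqref{occ2} follows, because $(\hat R+x)^{-1}=\int_0^\infty\1_{\{\hat R<y\}}(y+x)^{-2}dy$ and $\int_0^\infty(y\wedge1)(y+x)^{-2}dy\le\ell(x)$.
\end{proof}

\section{Convergence of the paths}\label{s4}

For \eqref{Y} and \eqref{Ya} we have $|\Sigma^a_t-\Sigma_t|\le C|Y^a_t-Y_t|\le C(\xi_t+D_t)$. If $Y^a_0=Y_0$, then BDG, Gronwall's lemma and \eqref{Dq} give
\begin{equation}\label{Oa}
\E\,\xi^q+\E\int_0^T|\Sigma^a-\Sigma|^q\,dt\le Ca^q\qquad(q\ge2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{paths}]
By \eqref{xi} and \eqref{dist}, both $|L^a-L|$ and $\rho(Y^a,Y)$ differ from $D$ by at most $C\xi$. Here we use that $|R^a-R|>\delta/2$ forces $\xi\ge\delta/8$. By \eqref{Oa}, it suffices to study $D^*=\sup_{t\le T}D_t$.

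\emph{Upper bound.} Put $dI=a^{-2}e^{-2\hat R/a}dt$ and $dN=2a^{-1}e^{-2\hat R/a}\alpha^a\,dB$, so that $d\langle N\rangle\le4\,dI$. For small $a$, It\^o's formula gives
\[
dI\le d(e^{-2\hat R/a})+dN+2a^{-1}d\hat L+dt .
\]
Write $4\,dI=8\,dI-4\,dI$ in \eqref{cosh}. On an interval where $\sinh(2D/a)\ge8$ we obtain
\[
d\cosh(2D/a)\le8\,d(e^{-2\hat R/a})+8\,dt+8\,dN-d\langle N\rangle .
\]
Thus $\cosh(2D^*/a)\le C+S$, where $S$ is the largest increment of $8N-\langle N\rangle$ over subintervals of $[0,T]$. After a time change this process is a Brownian motion with negative drift, run for a time at most $4T/a^2$. A union bound over unit intervals gives $\P(S>y)\le Ca^{-2}e^{-cy}$. Hence
\begin{equation}\label{up}
\big\|\big(D^*-\tfrac a2\log\log(1/a)\big)_+\big\|_p\le Ca .
\end{equation}

\emph{Lower bound.} Let $\tau_j$ be the time at which the $j$-th upcrossing of $[0,a]$ by $\hat R$ is completed. It\^o's formula for $e^{2\bar\beta\hat R}$ shows that $\hat L$ increases by at most $Ca$ in mean during each upcrossing. With $j_a=\lceil a^{-3/4}\rceil$ we get $\E\hat L_{\tau_{j_a}\wedge T}\to0$, while $\hat L_T\to L_T$ in probability. So on $\{L_T>0\}$, outside an event of vanishing probability, $j_a$ excursions of $\hat R$ reaching $a$ are completed before $T$.

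Let $s_a=\vartheta a^2\log(1/a)$ with $\vartheta>0$ a small constant. Given the past at $\tau_j$, the martingale $\int_{\tau_j}^\cdot\alpha^a\,dB$ stays in $(-a/2,a/2)$ for a time $s_a$ with probability at least $ce^{-Cs_a/a^2}\ge a^{1/2}$. Since $\bar\beta s_a<a/2$, $\hat R$ then stays in $(0,2a)$ during $[\tau_j,\tau_j+s_a]$. The probability of $j_a$ consecutive failures of this last event is at most $(1-a^{1/2})^{j_a}\to0$.

While $0<\hat R<2a$, the bound $b_a(r)\ge4a^{-1}e^{-2r/a}$ gives $d(e^{2D/a})\ge8e^{-4}a^{-2}dt$. One success therefore implies $D^*\ge\frac a2\log\log(1/a)-Ca$.

Finally, $\P(R_T=0)=0$, so on $\{L_T=0\}$ we have $\min_{[0,T]}R>0$ a.s. There $D^*\le L^a_T=o(a)$ in probability. This proves convergence in probability, and \eqref{up} gives convergence in $L^p$.
\end{proof}

\section{The rate for the damped parallel translations}\label{s5}

We prove a more general stability estimate, which is also needed in \S\ref{s6}.

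\begin{proposition}\label{stab}
Let $k\ge1$, $q=k+3$ and $a\le\e\le1$. In the setting of \eqref{Z}, suppose that $|W_0|\le C_0$ and
\begin{equation}\label{hyp}
|Y^a_0-Y_0|+|W^a_0-W_0|+\Big(\E\int_0^T|\Sigma^a-\Sigma|^{2q}dt\Big)^{1/(2q)}\le C_0\,\e .
\end{equation}
Then, with $C$ depending on $C_0$ but not on $\e$,
\[
\P\Big(\mathcal E_a+\sup_{t\le T}|\zeta^a_t-\zeta_t|>z\Big)\le C\e\,\omega_k(z)\qquad(z>0),
\]
and $\E\int_0^T|W^a-W|^pdt\le C\e$ for $1<p\le k$.
\end{proposition}

We assume \eqref{hyp} until the proposition is proved. As for \eqref{Oa}, we have $\|\xi\|_{2q}\le C\e$. Let $\Gamma=1+\sup_{t\le T}|\zeta_t|$. All its moments are bounded, and the coefficients of the It\^o process $r$ are at most $C\Gamma$.

The main step is to compare $K^a$ and $K$ on the \emph{same} process $r$. Put
\[
f=Kr,\qquad\tilde f=K^ar,\qquad V=\tilde f-f,\qquad\varrho=R\wedge R^a .
\]
Then $|f|,|\tilde f|\le2\Gamma$. Fix $x>0$ and let $\psi(v)=(|v|-2x)_+$ and $\kappa=\kappa_{y_0}$. Define
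\[
F_t=\kappa(\varrho_t)\psi(V_t),\qquad \mathcal A_t=\int_0^t\psi(\tilde f)\,dL+\int_0^t\psi(f)\,R^ac^a\,ds .
\]

\subsection{A weighted inequality}

\begin{lemma}\label{weight}
There is a continuous square integrable martingale $N$, with $N_0=0$, such that
\begin{equation}\label{key}
F_t+\frac1{4y_0}\int_0^t\psi(V)\1_{\{\varrho<y_0\}}\,ds\le N_t+\mathcal A_t,\qquad \psi(V)^2dt\le C\big(F^2dt+d\langle N\rangle\big).
\end{equation}
\end{lemma}

\begin{proof}
By Tanaka's formula,
\[
d\varrho=\tilde\alpha\,dB+\tilde\beta\,dt+dL+\1_{\{R^a<R\}}b_a(R^a)\,dt-dl ,
\]
where $l$ is nondecreasing, and $(\tilde\alpha,\tilde\beta)$ equals $(\alpha,\beta)$ on $\{R\le R^a\}$ and $(\alpha^a,\beta^a)$ elsewhere. So $|\tilde\alpha|=1$ when $\varrho\le\delta$. On $\{R^a<R\}$, \eqref{elem} and concavity give
\[
\kappa'(\varrho)\,b_a(R^a)\le\kappa'(\varrho)\,\varrho\,c^a\le\kappa(\varrho)\,c^a .
\]
Together with \eqref{kappa} this shows that
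\begin{equation}\label{dk}
d\kappa(\varrho)\le\kappa'(\varrho)\tilde\alpha\,dB-\frac1{4y_0}\1_{\{\varrho<y_0\}}dt+dL+\kappa(\varrho)\,c^a\,dt .
\end{equation}

Replace $f$ for the moment by $K_\eta r$. Then $V_0=0$, and $V$ has finitely many jumps, all at times when $\varrho=0$. Between jumps $\dot V=c^a(-f-V)$. As $\psi$ is convex and even,
\[
d\psi(V)\le c^a\big(\psi(f)-\psi(V)\big)\,dt
\]
between jumps. In the product rule for $F$ the jumps do not contribute, and the term $-\kappa(\varrho)c^a\psi(V)\,dt$ cancels the contribution of the last term of \eqref{dk}. Since $\kappa(\varrho)\le R^a$,
\[
dF\le\psi(V)\kappa'(\varrho)\tilde\alpha\,dB-\frac1{4y_0}\psi(V)\1_{\{\varrho<y_0\}}dt+\psi(V)\,dL+\psi(f)R^ac^a\,dt .
\]
Integrate and let $\eta\to0$, using \eqref{Keta}. In the limit $V=\tilde f$ on the support of $dL$. This gives the first inequality, with $dN=\psi(V)\kappa'(\varrho)\tilde\alpha\,dB$. The second holds because $|\kappa'(\varrho)\tilde\alpha|\ge\frac12$ if $\varrho\le y_0/2$, and $\kappa(\varrho)\ge\kappa(y_0/2)$ otherwise.
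\end{proof}

\subsection{The boundary terms}

\begin{lemma}\label{source}
$\E\mathcal A_T\le C\e\,\ell(x)(1+x)^{-k}$, with $C$ independent of $x$.
\end{lemma}

\begin{proof}
Let $\Omega_x=\{2\Gamma>x\}$. Call a number \emph{admissible} if it is at most $\E[\1_{\Omega_x}U]$ for some $U$ with $\|U\|_2\le C\e\ell(x)$. Since $\P(\Omega_x)^{1/2}\le C(1+x)^{-k}$, it suffices to show that $\E\mathcal A_T$ is admissible. Note that $\mathcal A_T=0$ off $\Omega_x$. All time integrals below are over $[0,T]$. All stochastic integrands are bounded by $C\Gamma(1+\xi)$, so the stochastic integrals have mean zero.

\emph{Step 1: a test function.} For $v\in\R$ and $h\ge0$ put
\[
\Psi(v,h)=\big((|v|-x)_+^3+(h+x)^3\big)^{1/3}-(h+x).
\]
This function is $C^2$, convex in $v$, nonincreasing in $h$, and zero for $|v|\le x$. Its first derivatives are bounded by $1$. By homogeneity its second derivatives are bounded by $C/(h+x)$. Also
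\begin{equation}\label{Psi}
0\le\Psi\le|v|,\qquad v\,\partial_v\Psi\ge\Psi,\qquad\psi(v)\le\Psi(v,h)+h .
\end{equation}
Let $\Psi^1=\Psi(\tilde f,\hat R)$ and $\Psi^2=\Psi(f,\hat R)$. We claim that
\begin{equation}\label{dPsi}
d\Psi^i=m^i\,dB+\mu^i\,dt-dJ^i,\qquad|m^i|\le C\Gamma,\qquad|\mu^i|\le C\Gamma^2\Big(1+\frac1{\hat R+x}\Big),
\end{equation}
where $J^i$ is nondecreasing, $J^i_0=0$ and $dJ^1\ge c^a\Psi^1dt$.

For $i=1$ this is It\^o's formula, with $dJ^1=c^a\tilde f\,\partial_v\Psi\,dt-\partial_h\Psi\,d\hat L$. For $i=2$, first replace $f$ by $K_\eta r$. Its jumps take $\Psi^2$ to zero, so they can be put in $J^2$, along with $-\partial_h\Psi\,d\hat L$. As $\eta\to0$, all the other terms converge in UCP by \eqref{Keta}. Hence so does $J^2$, and its limit is nondecreasing.

The processes $\Psi^i,m^i,\mu^i,J^i$ vanish off $\Omega_x$. By \eqref{occ2}, H\"older's inequality and \eqref{dPsi},
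\begin{equation}\label{L4}
\Big\|\int(1+D/a)|\mu^i|\,dt\Big\|_4+\|J^i_T\|_4\le C\ell(x).
\end{equation}
Integration by parts and \eqref{xi} give
\begin{equation}\label{swap}
\Big|\E\int\Psi^i\,d(\hat L-L)\Big|\le\E\Big[\1_{\Omega_x}\,\xi\Big(2\Gamma+\int|\mu^i|\,dt+J^i_T\Big)\Big],
\end{equation}
which is admissible.

\emph{Step 2: the first term of $\mathcal A$.} By \eqref{elem}, $\Psi^1dL^a\le a\,dJ^1$. Hence
\begin{align*}
d\big((a+D)\Psi^1\big)&=\Psi^1(dL^a-d\hat L)+(a+D)\,d\Psi^1\\
&\le-\Psi^1d\hat L+(a+D)(m^1dB+\mu^1dt).
\end{align*}
So $\E\int\Psi^1d\hat L\le\E[a\Psi^1_0+\int(a+D)|\mu^1|\,dt]$, which is admissible by \eqref{L4}. By \eqref{swap}, $\E\int\Psi^1dL$ is admissible. On the support of $dL$ we have $\hat R\le2\xi$, and so $\psi(\tilde f)\le\Psi^1+2\xi$ by \eqref{Psi}. Since $\|\xi L_T\|_2\le C\e$, the number $\E\int\psi(\tilde f)\,dL$ is admissible.

\emph{Step 3: the second term of $\mathcal A$.} Put
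\[
\varphi=a\big(2-2e^{-\hat R/a}+e^{-R^a/a}\big)\in[0,3a],\qquad \varpi=2e^{-\hat R/a}-e^{-R^a/a}.
\]
Since $\hat R\le R^a$, we have $e^{-R^a/a}\le\varpi\le2e^{-\hat R/a}$. By It\^o's formula,
\[
d\varphi=\varpi\,dX^a+2\,d\hat L-\Big(b_a(R^a)e^{-R^a/a}+\frac{|\alpha^a|^2\varpi}{2a}\Big)dt .
\]
Recall that $|\alpha^a|=1$ unless $R^a>\delta$. The second inequality in \eqref{elem} therefore gives
\[
R^ac^a\,dt\le C\big(-d\varphi+\varpi\,dX^a+2\,d\hat L+a\,dt\big).
\]
Multiply by $\Psi^2$ and integrate $-\Psi^2d\varphi$ by parts. The terms $-\varphi_T\Psi^2_T$ and $-\int\varphi\,dJ^2$ are nonpositive, and the covariation of $\varphi$ and $\Psi^2$ is at most $C\Gamma\int e^{-\hat R/a}dt$. We obtain
\begin{align*}
\E\int\Psi^2R^ac^a\,dt\le{}& C\,\E\Big[\1_{\Omega_x}\Big(a\Gamma+a\int|\mu^2|\,dt+\Gamma\int e^{-\hat R/a}dt\Big)\Big]\\
&+C\,\E\int\Psi^2\,d\hat L .
\end{align*}
The first term is admissible by \eqref{L4} and \eqref{occ2}. The second is admissible by \eqref{swap}, because $f=0$ on the support of $dL$ and so $\int\Psi^2dL=0$.

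Finally $\psi(f)\le\Psi^2+R^a$ by \eqref{Psi}, and $(R^a)^2c^a\le Ce^{-\hat R/a}$ by \eqref{elem}. Using \eqref{occ2} once more, $\E\int\psi(f)R^ac^a\,dt$ is admissible.
\end{proof}

\subsection{Proof of Proposition \ref{stab} and of Theorem \ref{main}}

Call a random variable $U\ge0$ \emph{small} if $\P(U>z)\le C\e\,\omega_k(z)$ for all $z>0$. The function $\omega_k$ decreases and $z^{q-1}\omega_k(z)$ increases. So sums and constant multiples of small variables are small.

Let $w=\e\ell(\e)$, and note that $\e\,\omega_k(w)\ge c$. Any $U$ with $\|U\|_q\le Cw$ is small. Indeed the required bound is trivial for $z\le w$, and for $z\ge w$ it follows from Markov's inequality and $(w/z)^q\le\omega_k(z)/\omega_k(w)$. By \eqref{xi}, \eqref{hyp} and the bound $D\le Ca\ell(a)\le Cw$, the variable
\[
U_1=|W^a_0-W_0|+\Gamma\Big(a+\sup_{t\le T}|Y^a_t-Y_t|+\|\Sigma^a-\Sigma\|_{L^2[0,T]}\Big)
\]
is therefore small.

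\emph{The error $V$.} By \eqref{key}, $N_T\ge-\mathcal A_T$, so $\E|N_T|\le2\E\mathcal A_T$. Let $\tau$ be the hitting time of $x$ by $|N|$. Doob's inequality gives $\P(\tau\le T)\le\E|N_T|/x$, and
\[
\P(\langle N\rangle_T>x^2,\ \tau>T)\le x^{-2}\,\E N_{\tau\wedge T}^2\le\E|N_T|/x .
\]
Thus, outside an event of probability at most $5\E\mathcal A_T/x$, we have $\sup_{t\le T}F_t\le2x$ and $\langle N\rangle_T\le x^2$. Now use the second part of \eqref{key}, together with $\varrho\le C\kappa(\varrho)$ and $|V|\le\psi(V)+2x$. Outside the same event,
\[
U_2:=\|V\|_{L^2[0,T]}+\sup_{t\le T}\varrho_t|V_t|\le Cx .
\]
As $x$ is arbitrary, Lemma \ref{source} shows that $U_2$ is small.

Taking expectations in \eqref{key} also gives $\E\int_0^T(|V|-2x)_+dt\le C\E\mathcal A_T$. Integrating against $x^{p-2}dx$, we find
\begin{equation}\label{Vp}
\E\int_0^T|V|^pdt\le C\e\qquad(1<p\le k).
\end{equation}

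\emph{The error $\zeta^a-\zeta$.} Let $\Xi_t=\sup_{s\le t}|\zeta^a_s-\zeta_s|$. By Lemma \ref{linear},
\begin{equation}\label{split}
W^a-W=\big(V+K^a(r^a-r),\ g^a-g\big),\qquad|W^a_t-W_t|\le|V_t|+3\Xi_t .
\end{equation}
By \eqref{zeta}, the coefficients of the It\^o process $\zeta^a-\zeta$ are bounded by $C(\Xi_t+h_t)$, where
\[
h=|V|+|W|\big(a+|Y^a-Y|+|\Sigma^a-\Sigma|\big).
\]
Put $\mathcal H_t=|W^a_0-W_0|+\|h\|_{L^2[0,t]}$. Then $\mathcal H_T\le C(U_1+U_2)$ is small. BDG and Gronwall's lemma give $\E\,\Xi_\tau^q\le C\E\mathcal H_\tau^q$ for all stopping times $\tau\le T$. Stopping when $\mathcal H$ reaches $z$, we obtain
\begin{align*}
\P(\Xi_T>z)&\le\P(\mathcal H_T\ge z)+Cz^{-q}\,\E(\mathcal H_T\wedge z)^q\\
&\le C\e\,\omega_k(z)+C\e z^{-q}\int_0^zy^{q-1}\omega_k(y)\,dy\ \le\ C\e\,\omega_k(z).
\end{align*}
So $\Xi_T$ is small.

\emph{Conclusion.} The function $y\mapsto\phi_y(\Pi_ye_0)$ is Lipschitz and vanishes on $\partial M$. Its absolute value is thus at most $CR(y)$. By \eqref{split},
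\[
|\phi(W^a_t)-\phi(W_t)|\le C\big(R^a_t|V_t|+\Xi_T+\Gamma|Y^a_t-Y_t|\big).
\]
Also $R^a|V|\le\varrho|V|+4\Gamma|Y^a-Y|$. Hence $\mathcal E_a\le C(U_1+U_2+\Xi_T)$ is small. The $L^p$ bound follows from \eqref{Vp}, \eqref{split} and $\int_0^\infty z^{p-1}\omega_k(z)\,dz<\infty$. This proves Proposition \ref{stab}.

In the setting of Theorem \ref{main}, \eqref{Oa} gives \eqref{hyp} with $\e=a$, for every $k$. This proves \eqref{tail}, and \eqref{mom} for $p>1$. For $p\le1$, the left side of \eqref{mom} is at most
\[
C\,\E\,\mathcal E_a^p\le C(a\ell(a))^p+Ca\int_{a\ell(a)}^\infty z^{p-1}\omega_1(z)\,dz\le C\theta_p(a).
\]
Theorem \ref{main} is proved.\qed

\section{Damped parallel translation as a strong derivative}\label{s6}

We use the following result of \cite[Theorem 2.1, Remark 2.3]{ACT}. On a manifold without boundary and for a smooth drift, equation \eqref{flowa} has a solution which is continuous in $(t,u)$ and $C^1$ in $u$, with
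\begin{equation}\label{ACT}
\partial_uY^a_t(u)=W^a_t(u)\dot\gamma(u).
\end{equation}
Here $W^a(u)$ solves \eqref{Wa} along $Y^a(u)$. On the incomplete manifold $M^o$ this defines $Y^a$ up to each of the times $\tau_j=\inf\{t:\min_uR^a_t(u)\le1/j\}$. Let $\Lambda^a_t=\sup_{s\le t}{\rm Lip}(Y^a_s)$.

\begin{lemma}\label{lip}
Almost surely $\tau_j>T$ for large $j$. The family $(\Lambda^a_T)_a$ is bounded in probability, and for all $q\ge1$ and $t\le T$,
\begin{equation}\label{Slip}
\big\|\Sigma[Y^a_t](u)-\Sigma[Y^a_t](v)\big\|_q\le C|u-v| .
\end{equation}
\end{lemma}

\begin{proof}
We work up to $T\wedge\tau_j$, with constants independent of $j$. In the embedding, parallel translation along $y$ is given by
\begin{equation}\label{par}
\partial_u\Sigma[y]=\Theta_y(\dot y,\Sigma[y]).
\end{equation}
So \eqref{ACT} and Lemma \ref{linear} give \eqref{Slip}, and the same bound for $Y^a_t(u)-Y^a_t(v)$. By BDG, $\E\sup_t|X^a_t(u)-X^a_t(v)|^2\le C|u-v|^2$. Kolmogorov's criterion shows that $\sup_{t,u}|X^a_t(u)|$ is bounded in $L^2$. The same then holds for $\sup_{t,u}L^a_t(u)$.

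As a quadratic form, $\nabla A^a\le Cb_a(R)$. So \eqref{Wa} gives $|W^a_t(u)|\le C\exp(CL^a_t(u))$. Thus $\Lambda^a_{T\wedge\tau_j}$ is bounded in probability, uniformly in $a$ and $j$.

Now fix $a$, and let $U=1/R+2\bar\beta\log(\max R/R)$. Since $b_a(r)\ge1/r-C_ar$, a direct computation gives $(\frac12\Delta+A^a)U\le C_aU$ on $M^o$. Hence
\[
\sup_j\E\int_0^1\frac{du}{R^a_{T\wedge\tau_j}(u)}<\infty .
\]
On $\{\tau_j\le T,\ \Lambda^a_{\tau_j}\le\Lambda\}$ the integral is at least $\Lambda^{-1}\log(1+\Lambda j/2)$. Letting $j\to\infty$ and then $\Lambda\to\infty$ shows that $\P(\tau_j\le T)\to0$.
\end{proof}

The next estimate does not involve the difference of the velocities of the curves.

\begin{lemma}\label{hol}
If the curves $y,\tilde y$ have Lipschitz constants at most $\Lambda$, then
\[
|\Sigma[y](u)-\Sigma[\tilde y](u)|\le C_\Lambda\Big(|y(0)-\tilde y(0)|+|y(u)-\tilde y(u)|+\int_0^1|y-\tilde y|\,dv\Big).
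\]
\end{lemma}

\begin{proof}
Write $\Sigma=\Sigma[y]$ and $\tilde\Sigma=\Sigma[\tilde y]$, and put $E=\Sigma-\tilde\Sigma-\Theta_y(y-\tilde y,\Sigma)$. By \eqref{par}, the terms in $\dot y-\dot{\tilde y}$ cancel in $\partial_uE$. So $|\partial_uE|\le C\Lambda(|E|+|y-\tilde y|)$ almost everywhere. Apply Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
\emph{Step 1: existence, uniqueness and (1).} Let $a,a'\ge0$, where the index $0$ denotes any solution of \eqref{flow}, with $D=0$. Let $\tau$ be the first time at which $\Lambda^a$ or $\Lambda^{a'}$ exceeds $\Lambda$, and put
\[
\Phi(t)=\sup_u\E\sup_{s\le t\wedge\tau}|Z^a_s(u)-Z^{a'}_s(u)|^2 .
\]
For each $u$, as in \eqref{xi},
\[
|Y^a_t-Y^{a'}_t|\le2\sup_{s\le t}|Z^a_s-Z^{a'}_s|+D^a_t+D^{a'}_t .
\]
Lemma \ref{hol}, BDG and \eqref{Dq} give $\Phi(t)\le C_\Lambda\big((a+a')^2+\int_0^t\Phi(s)\,ds\big)$. Therefore $\Phi(T)\le C_\Lambda(a+a')^2$. For $a=a'=0$ this is uniqueness.

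For $a,a'\to0$, Lemma \ref{lip} and the bound $D^a\le Ca\ell(a)$ show that $Y^a(u)$ is Cauchy in UCP for each $u$. Since the Lipschitz constants are bounded in probability, $Y^a$ converges in probability, uniformly in $(t,u)$, to a continuous adapted process $Y$. By Fatou's lemma, $\sup_{t\le T}{\rm Lip}(Y_t)<\infty$ a.s. Since $M$ is bounded, (1) holds.

By Lemma \ref{hol}, $\Sigma[Y^a]\to\Sigma[Y]$ in probability, uniformly in $(t,u)$. So $Z^a(u)$ converges in UCP to the process $Z(u)$ given by $dZ(u)=\Sigma[Y](u)\,dB+\bb(Y(u))\,dt$, $Z_0(u)=\gamma(u)$. Passing to the limit in $Y^a=Z^a+(\hat L+D)e_0$ gives
\begin{equation}\label{refl}
Y_t(u)=Z_t(u)+e_0\max_{s\in\{*\}\cup[0,t]}\big(-X_s(u)\big),\qquad X_*=0 .
\end{equation}
By Skorohod's lemma, $Y$ solves \eqref{flow}.

\emph{Step 2: differentiability of $Z$.} Let $\zeta^a(u)$ and $\zeta(u)$ be the matrix valued processes \eqref{zeta} along $Y^a(u)$ and $Y(u)$, started at $\Pi_{\gamma(u)}$. Write $|\cdot|_\infty$ for the norm of $C[0,T]$. Differentiating $Z^a=Y^a-e_0\int_0^\cdot b_a(R^a)\,ds$ and using \eqref{ACT}, we get
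\begin{equation}\label{Zint}
Z^a(u_2)-Z^a(u_1)=\int_{u_1}^{u_2}\zeta^a(u)\dot\gamma(u)\,du .
\end{equation}
By Step 1 and bounded convergence,
\[
\e_a:=a+\sup_u\Big(\E\int_0^T|\Sigma[Y^a_t](u)-\Sigma[Y_t](u)|^{10}dt\Big)^{1/10}\longrightarrow0 .
\]
By \eqref{Slip}, Proposition \ref{stab} applies to the pair $Y^a(v)$, $Y(u)$, with $k=2$ and $\e=\e_a\vee|u-v|$. It gives
\[
\E|\zeta^a(v)-\zeta(u)|_\infty^2\le C(\e_a+|u-v|).
\]
Taking $v=u$ shows that $\zeta^a(u)\to\zeta(u)$ in $L^2$, uniformly in $u$. Letting $a\to0$ then gives
\begin{equation}\label{cont}
\E|\zeta(v)-\zeta(u)|_\infty^2\le C|u-v| .
\end{equation}
In particular $\zeta$, and hence $W$, has a jointly measurable version. Identity \eqref{Zint} passes to the limit. We use the resulting continuous version
\[
Z(u)=Z(0)+\int_0^u\zeta(v)\dot\gamma(v)\,dv ,
\]
for which \eqref{refl} holds for all $(t,u)$ simultaneously.

Fix $u\in(0,1)$. By \eqref{cont},
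\[
\E\sum_{j\ge1}2^j\int_{|v-u|\le2^{-j}}|\zeta(v)-\zeta(u)|_\infty\,dv<\infty .
\]
So almost surely $u$ is a Lebesgue point of $\zeta$. The $C[0,T]$-valued map $Z$ is then differentiable at $u$, with derivative $(r,g):=\zeta(u)\dot\gamma(u)$.

\emph{Step 3: proof of (2).} We have $X_s(v)=X_s(u)+(v-u)r_s+o(v-u)$, uniformly in $s$. By compactness, the right and left derivatives at $u$ of the maximum in \eqref{refl} are the maximum and the minimum of $-r_s$ over the set of maximisers.

We omit $u$ from the notation. The maximisers are the zeros $s\le t$ of $R$ with $L_s=L_t$, together with $*$ if $L_t=0$. They include $\lambda_t$. Recall that the zero set is null and that $L$ increases immediately after the end of each excursion. So between two maximisers there is an excursion, and this excursion must end at $t$. There are therefore two cases.

If $t$ is not the end of an excursion, then $\lambda_t$ is the only maximiser. By Lemma \ref{linear},
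\[
\partial_uY_t=(r_t-r_{\lambda_t},\,g_t)=W_t\dot\gamma .
\]
If $t$ is the end of an excursion, the maximisers are $t$ and $\lambda_{t-}$. The one-sided derivatives are then $(0,g_t)=W_t\dot\gamma$ and $(r_t-r_{\lambda_{t-}},g_t)=W_{t-}\dot\gamma$, in some order.

\emph{Step 4: proof of (3).} By Fubini's theorem, almost surely the conclusion of (2) holds for almost every $u$. Fix such a sample and any $t\le T$. The curve $Y_t$ is Lipschitz, so its one-sided derivatives agree almost everywhere. One of them is $W_t(u)\dot\gamma(u)$. Integrating the derivative of $h\circ Y_t$ gives (3).
\end{proof}

\appendix
\section{The hyperbolic cylinder example}\label{sA}

We prove Theorem \ref{sharp}. Let $M=[0,20]\times S^1$ with the metric $dy^2+e^{2y}d\vartheta^2$, and let $R=y$ on $\{y\le4\}$. Put $E_1=\partial_y$ and $E_2=e^{-y}\partial_\vartheta$. Then
\[
\nabla_{E_1}E_i=0,\qquad\nabla_{E_2}E_1=E_2,\qquad\nabla_{E_2}E_2=-E_1,\qquad\Ric^\sharp=-{\rm Id}.
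\]
Take $\sigma=(E_1,E_2)$, $\sigma_0=\frac12E_1$, $R_0=1$, $W_0=E_2$ and $\phi=\langle E_2,\cdot\rangle$. Only the region $\{y\le4\}$ will be used. There $\sigma_1=\nabla R$, as in \cite{AL}.

Let $X_t=1+B^1_t+t/2$. From now on $R=X+L$ and $R^a=X+L^a$ denote the reflected and penalised processes on the half line. They are functions of $B^1$. Their difference $D$ satisfies \eqref{cosh} with $\hat R=R$, so $0\le D\le Cw$, where $w=a\ell(a)$. They agree with the processes on $M$ until $R$ exceeds $3$. We work on the event
\[
\mathcal B=\big\{R\le3\text{ on }[0,T],\quad L_T\le2,\quad R\ge1\text{ on }[T/2,T]\big\}.
\]

\subsection{Reduction to the half line}
In this appendix $g=\phi(W)$ and $g^a=\phi(W^a)$. Equation \eqref{Wa} reads
\[
df^a=g^a\,dB^2-c^af^a\,dt,\qquad dg^a=-f^a\,dB^2+g^a\,dL^a .
\]
Condition on a path of $B^1$ in $\mathcal B$. With $k^a(s,t)=\exp(-\int_s^tc^a_v\,dv)$,
\begin{equation}\label{volt}
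f^a_t=\int_0^tk^a(s,t)\,g^a_s\,dB^2_s,\qquad g^a_t=e^{L^a_t}-\int_0^te^{L^a_t-L^a_s}f^a_s\,dB^2_s .
\end{equation}
The pair $(f,g)$ solves the same equations with $L$ in place of $L^a$ and with the kernel $k(s,t)=\1_{\{R>0\text{ on }[s,t]\}}$. Define
\[
\mu(t)^2=\int_0^t(k^a-k)^2(s,t)\,ds,\qquad Q^2=\int_0^{3T/4}\mu(t)^2\,dt .
\]
On $[T/2,T]$ we have $c^a\le Ca$ and $R>0$. So there $|\mu(t)-\mu(T/2)|\le Ca$, and hence $\mu(t)\le C(Q+a)$.

The norms in this subsection are conditional on $B^1$. By \eqref{volt}, BDG and Gronwall's lemma, $f_t,g_t,f^a_t,g^a_t$ are bounded in $L^4$, and
\begin{align*}
\|f^a_t-f_t\|_4^2&\le C\mu(t)^2+C\int_0^t\|g^a_s-g_s\|_4^2\,ds,\\
\|g^a_t-g_t\|_4^2&\le Cw^2+C\int_0^t\|f^a_s-f_s\|_4^2\,ds .
\end{align*}
Thus both differences have $L^4$ norm at most $C(Q+w)$ for $t\ge T/2$.

The second Wiener chaos of $g^a_t$ has kernel $-e^{L^a_t-L^a_{s'}+L^a_s}k^a(s,s')$ on $\{s<s'<t\}$, and similarly for $g_t$. Hence $\|g^a_t-g_t\|_2\ge cQ-Cw$ for $t\ge3T/4$. For $t\ge7T/8$, It\^o's isometry then gives
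\[
\|f^a_t-f_t\|_2\ge\Big(\int_{3T/4}^t\|k^a(s,t)g^a_s-g_s\|_2^2\,ds\Big)^{1/2}\ge cQ-Cw .
\]
By the Paley--Zygmund inequality there is a constant $C_1$ such that, for both variables $U$ of Theorem \ref{sharp},
\begin{equation}\label{PZ}
\P(U>cQ\mid B^1)\ge c\qquad\text{on }\mathcal B\cap\{Q\ge C_1w\}.
\end{equation}

\subsection{Excursions which almost touch the boundary}

\begin{lemma}\label{exc}
There is $z_0>0$ such that, for $a\le z\le z_0$,
\[
\P(\mathcal B\cap\{Q\ge cz\})\ge c\min\{1,a\ell(z)/z\}.
\]
\end{lemma}

\begin{proof}
Let $\Q$ be the equivalent measure under which $X$ is a Brownian motion on $[0,T]$. Let $S$ be the first time at which $t=T/8$, $R=3$ or $L=1$. The density is bounded above and below on $\mathcal B$, and also on $\mathcal F_S$. So it suffices to prove the bound for $\Q$.

By \eqref{Dq}, $\E_\Q\int_0^SD\,dL\le Ca$, while $\E_\Q L_S>0$ does not depend on $a$. For a large constant $C_2$ we therefore have
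\begin{equation}\label{clock}
\E_\Q\int_0^S\1_{\{D\le C_2a\}}\,dL\ge c .
\end{equation}

Let $\mathbf n$ be It\^o's excursion measure of $R$, relative to $L$. The excursions which reach $x$ have mass $1/x$. Conditionally on reaching $x$, an excursion is a three-dimensional Bessel process until it does so, and afterwards a Brownian motion stopped at $0$; see \cite[Chapter XII]{RY}.

Let $x\in[z^{1/2},z^{1/3}]$ be a power of $2$, and let $h=z/x$. For small $z_0$ we have $10a\le h\le x$. Let $\mathcal G_x$ be the set of excursions which do the following, in order.
\begin{enumerate}
\item[(i)] Reach $x$, stay in $(x/2,3x/2)$ for a time $x^2$, and then hit $2a$ before $2x$. At that moment the elapsed time is at most $C_3x^2$, and the integral of $e^{-2R/a}$ since the start of the excursion is at most $C_3a^2$.
\item[(ii)] Stay in $(a,3a)$ for a time $a^2$.
\item[(iii)] Hit $h$ before $0$, within a time $C_3h^2$.
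\item[(iv)] Stay in $(h/2,3h/2)$ for a time $h^2$, and then hit $0$ before $2h$, within a time $h^2$.
\end{enumerate}

Given that $x$ is reached, the first sentence of (i) holds with probability at least $c$, by scaling. The Green functions of the Bessel process from $0$, and of Brownian motion killed at $0$, are at most $2y$ at the point $y$. So the integral in (i) has mean $O(a^2)$. The time until the excursion ends or hits $2x$ has mean $O(x^2)$. By Markov's inequality, (i) has conditional probability at least $c$ if $C_3$ is large.

Steps (ii) and (iv) have probability at least $c$ by scaling. In (iii), the level $h$ is reached with probability at least $a/h$, and the conditional mean time is at most $h^2$. Hence
\[
\mathbf n(\mathcal G_x)\ge\frac cx\cdot\frac ah=\frac{ca}z .
\]
An excursion in $\mathcal G_x$ has height in $[x,2x)$, so these sets are disjoint. Their union $\mathcal G$ has mass $\mathbf m\ge ca\ell(z)/z$. For small $z_0$ its elements have height below $2$ and duration below $T/8$.

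Let $\mathcal N$ count the excursions in $\mathcal G$ which start at a time $l\le S$ with $D_l\le C_2a$. By the compensation formula and \eqref{clock}, $\E_\Q\mathcal N\ge c\,\mathbf m$. Since $L_S\le1$, $\mathcal N$ is dominated by a Poisson variable of mean $\mathbf m$. Thus
\[
\Q(\mathcal N\ge1)\ge\frac{(\E_\Q\mathcal N)^2}{\E_\Q\mathcal N^2}\ge c\min\{1,\mathbf m\}.
\]
The end of the first counted excursion is a stopping time, at most $T/4$ on $\{\mathcal N\ge1\}$. Up to that time $R\le3$ and $L\le1$. By the strong Markov property, $\mathcal B$ then has conditional probability at least $c$.

It remains to show that $\mathcal N\ge1$ implies $Q\ge cz$. During step (ii) of a counted excursion, \eqref{cosh} gives $\cosh(2D/a)\le\cosh(2C_2)+4C_3+4$. So $R^a\le Ca$ during this step, and the integral of $c^a$ over it is at least $c$. Let $s$ lie in the stay of length $x^2$ in (i), and $t$ in the stay of length $h^2$ in (iv). Then $k(s,t)=1$ and $k^a(s,t)\le e^{-c}$. Hence $Q\ge cxh=cz$.
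\end{proof}

Lemma \ref{exc} and \eqref{PZ} give $\P(U>cz)\ge c\min\{1,a\ell(z)/z\}$ for $C_4w\le z\le z_0$, where $C_4$ is a large constant. At $z=C_4w$ the right side is bounded below, so the estimate extends to smaller $z$ by monotonicity. Rescaling $z$ gives the tail bound of Theorem \ref{sharp}. Integrating it against $z^{p-1}dz$ gives the moment bounds.\qed

\end{document}
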